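\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\let\eps=\varepsilon
\let\phi=\varphi
\let\p\partial
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\CP{\C{\mathrm P}}
\def\H{\mathrm H}
\def\CZ{\mathrm{CZ}}
\def\pt{\mathrm{pt}}
\def\const{\mathrm{const}}
\newcommand{\ind}{\mathop{\mathrm{ind}}\nolimits}
\newcommand{\Int}{\mathop{\mathrm{int}}\nolimits}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\thesubsection}{\arabic{subsection}}

\title{Twisted Lagrangian Klein bottles in $\CP^k\times\R^{2n-2k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $F=S^{n-1}/\Gamma$, $n\ge 3$, where $\Gamma\subset O(n)$ is a cyclic group of odd order $d\ge1$ acting freely on the sphere. (If $n$ is odd, then $d=1$.) A {\it twisted Klein bottle\/} is the mapping torus $L$ of an arbitrary orientation reversing diffeomorphism $\phi:F\to F$. The usual Klein bottle $K^n$ is the case in which $d=1$ and $\phi$ is a reflection.

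\begin{mainthm}
\label{A}
Let $Z$ be a Stein manifold of complex dimension $n-k$, where $0<k<n$. A twisted Klein bottle of dimension $n\ge3$ has a Lagrangian embedding into $\CP^k\times Z$ if and only if $n$ is odd.

If $n$ is even and $Z$ is any Liouville domain of the same dimension, then every Lagrangian twisted Klein bottle in $\CP^k\times Z$ is non-zero in $\Z/2$-homology.
\end{mainthm}

The Fubini--Study form may be scaled arbitrarily. Every compact subset of $\R^{2n}$ embeds into $\CP^1\times\C^{n-1}$, so the theorem contains Nemirovski's result~\cite{N2} that $K^n$ has no Lagrangian embedding into $\R^{2n}$ for even $n\ge4$. (The case $n=2$ is due to Shevchishin~\cite{Sh}, and embeddings of $K^n$ for odd $n$ were found by Lalonde~\cite{Lal}.)

Theorem~\ref{A} enlarges both the class of Lagrangians and the class of targets. Already in $\R^{2n}$, it excludes mapping tori of lens spaces, starting with $L(5,2)$ for $n=4$. It also excludes all non-orientable smooth $S^{n-1}$-bundles over the circle for even $n$. For $n\ge6$ these bundles are the sums $K^n\#\Sigma$ with homotopy spheres. They are classified by $\Theta_n/2\Theta_n$ (cf.~\cite{Br}), so exotic ones exist, for instance, for $n=8,10,14,16$. Among the targets covered are $\CP^{n-1}\times\C$, all subcritical Stein manifolds, and the products of $\CP^{n-1}$ with closed surfaces of positive genus (Remark~\ref{targets}). At the end point $k=n$ we need an additional hypothesis, which we have not been able to remove.

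\begin{mainthm}
\label{B}
A twisted Klein bottle of even dimension $n\ge4$ has no monotone Lagrangian embedding into $\CP^n$.
\end{mainthm}

In a closed symplectic four-manifold with $c_1\cdot[\omega]>0$, every Lagrangian Klein bottle is non-zero in $\Z/2$-homology \cite{Sh,N1}; see~\cite{DHN} for a recent extension. Such manifolds are uniruled, and one might expect the second part of Theorem~\ref{A} to hold for all uniruled targets. This is false in every higher even dimension.

\begin{mainthm}
\label{C}
For every even $n\ge4$ there is a closed uniruled symplectic $2n$-manifold with $c_1\cdot[\omega]^{n-1}>0$ containing a Lagrangian $K^n$ that is zero in $\Z/2$-homology.
\end{mainthm}

The plan of the proof comes from~\cite{N2}: compute a linking number, perform a Luttinger-type surgery, and rule out the result by holomorphic curves. Each step has to be changed. The linking number is computed in an arbitrary symplectic manifold by combining Rokhlin's argument with Wu's formula. The surgery is a regluing by fibrewise Dehn twists, a description mentioned at the end of~\cite{N2}. A Dehn twist may depend on the parametrisation of the sphere~\cite{DE}, so for a general $\phi$ the regluing need not close up. We leave a hole instead and make the Reeb orbits on its boundary so positive that the relevant curves cannot fall into it. (For index positivity as a substitute for a filling, cf.\ \cite{CO,Laz}.) Finally, the Eliashberg--Floer--McDuff theorem used in~\cite{N2}, and extended to subcritical fillings in~\cite{BGZ}, is replaced by an associativity relation for lines.

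\subsection{The linking number of the fibre}
\label{link}
Unless stated otherwise, $n\ge4$ is even. We first note that
\begin{equation}
\label{coh}
\H^2(L;\Z)=0\quad\text{and}\quad \H^j(L;\Z)\text{ is finite of odd order for }2<j<n.
\end{equation}
Indeed, if $\phi^*$ is multiplication by $q$ on $\H^2(F;\Z)=\Z/d$, then $q^{n/2}\equiv\deg\phi=-1$ modulo $d$. So $q-1$ is prime to $d$, and both claims follow from the Wang sequence. In particular, $\H_1(L;\Z)=\Z$.

Put $P=T^*F$. Then $T^*L$ is a flat symplectic bundle with fibre $P$ over the cylinder $T^*S^1$ with coordinates $(\theta,p)\in\R/\Z\times\R$. Its monodromy is the cotangent lift of $\phi$. We identify $F$ with the zero section of the fibre over $o=(0,0)$. Let $F^\sharp$ be the zero section of a fibre over a point with $p>0$, and let $\delta$ be an $(n-1)$-sphere linking $L$ once.

\begin{lem}
\label{viro}
Let $L$ be a Lagrangian twisted Klein bottle in a symplectic manifold $M$. If $[L]=0$ in $\H_n(M;\Z/2)$, then $[\delta]+[F^\sharp]=0$ in $\H_{n-1}(M\setminus L;\Z/2)$.
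\end{lem}

\begin{proof}
Let $T=D^*F\times D^2$ be a tubular neighbourhood of $F$, where $D^2$ is a small disc around $o$, rescaled to be the unit disc in the variable $\theta+ip$. Take $F^\sharp=F\times\{i\}$. Cut $L$ along $F$ and orient it, obtaining an integral chain $L_0$ with $\p L_0=-2F$. By hypothesis there is an integral chain $y$ such that
$$
S=L_0+2y
$$
is a boundary. Then $\p y=F$. Since $\H_n(M,M\setminus\Int T)=0$, we may assume that $y$ is the sum of the collar $F\times[0,i]$ and a chain $y_0$ in $M\setminus\Int T$ with boundary $F^\sharp$. We have to show that $v=y_0\cdot L_0$ is odd.

Let $w$ be the intersection number of $y_0$ with a displaced copy whose boundary lies over a point of $\p D^2$ close to $i$. As $F$ is odd-dimensional, it has a nowhere vanishing $1$-form $\xi$. Translation by $\xi$ displaces $S\cap T$ from itself. Near $\p T$, the normal field $\xi$ is linearly homotopic to $\p_p$ along $L$ and to $\p_\theta$ along $y_0$. The field $\p_p$ displaces all of $L$. Since $n$ is even, we get
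$$
0=S\cdot S=4v+4w .
$$
(This is Rokhlin's argument, as in~\cite{N2}.) It remains to show that $w$ is odd.

The covering $\pi:S^{n-1}\to F\subset D^*F$ is regularly homotopic to an embedding $m$. Indeed, its lifts to $T^*S^{n-1}$ are embedded, any two of them have intersection number $\pm\chi(S^{n-1})=0$, and $\Gamma$ has no involutions. So Wall's self-intersection invariant vanishes, which suffices for $n-1\ge3$ by~\cite[Theorem~5.2]{Wa}. The regular homotopy identifies the normal bundle of $m$ in $M$ with
\begin{equation}
\label{frame}
(TS^{n-1}\oplus\R\p_\theta)\oplus\R\p_p=\R^n\oplus\R,
\end{equation}
where $\p_\theta$ corresponds to the radial field on $S^{n-1}\subset\R^n$. Let $M'$ be obtained from $M$ by surgery on $m$ with this framing, inside a thin tube.

Extend $d\,y_0$ by a homology between $dF$ and $m$ in $D^*F\times\{i\}$, then by the collar $m\times[0,i]$ down to the tube, and close it up with the disc $D^n\times\{\p_p\}$. This gives an integral cycle $y'$ in $M'$. The pieces lying over the segment $[0,i]$ are displaced by $\p_\theta$, and the radial field extends over $D^n$ with one zero. Hence
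$$
y'\cdot y'=d^2w\pm1 .
$$

Along $\pi$ we have $TM=(TS^{n-1}\oplus\R)\otimes\C$. Thus $TM$ and $TD^n\otimes\C$ glue to a complex bundle $E$ on $M\cup_\pi D^n$. This space is homotopy equivalent to the trace of the surgery, and by~(\ref{frame}) the bundle $E$ is its stable tangent bundle. By Wu's formula, $y'\cdot y'\equiv\langle c,y'\rangle$ modulo 2 for an integral polynomial $c$ of degree $n$ in the Chern classes of $E$.

As $S$ is a boundary, $-2y'$ is homologous in $M\cup_\pi D^n$ to $dL_0+2D^n$. The latter cycle is the image of the twisted sphere
$$
\Sigma=D^n\cup\bigl(S^{n-1}\times[0,1]\bigr)\cup_{\tilde\phi}D^n,
$$
where $\tilde\phi$ is a lift of $\phi$ and the cylinder covers $L_0$. The pull-back of $E$ to $\Sigma$ is $T\Sigma\otimes\C$, which is stably trivial~\cite{KM}. Therefore $2\langle c,y'\rangle=0$ in $\Z$. So $y'\cdot y'$ is even and $w$ is odd.
\end{proof}

\subsection{Dehn surgery with a hole}
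\label{surgery}
Every diffeomorphism of a three-dimensional spherical space form is isotopic to an isometry (see~\cite{McC}). So for $n=4$ we assume that $\phi$ is an isometry. For degenerate orbits, $\CZ$ denotes the lower semicontinuous extension of the Conley--Zehnder index.

\begin{lem}
\label{surg}
There exist a disc bundle $U\subset T^*L$ and a compact symplectic manifold $V$ with $\p V=\p U\sqcup Y$, identified with $U$ near $\p U$, such that
\begin{itemize}
\item[a)] $\H^2(V,\p V;\R)=0$;
\item[b)] $V\setminus Y$ contains a closed $n$-manifold $L'$ and a mod\/ $2$ chain $\Delta$ with $\Delta\cdot L'=1$ whose boundary lies in $\p U$ and represents $[\delta]+[F^\sharp]$;
\item[c)] $Y$ is a concave boundary of contact type, and $\CZ(\gamma)\ge1$ for all its closed Reeb orbits with respect to some trivialisation of $\det_\C TV|_Y$.
\end{itemize}
If $\phi$ is an isometry, then $Y$ may be taken empty.
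\end{lem}

\begin{proof}
Let $\rho_0:P\to\R$ be the norm of the round metric. Its Hamiltonian flow on $P\setminus F$ is the geodesic flow. For odd $N$, the time $N\pi$ map is the cotangent lift $a_0$ of the antipodal map. Fix an odd $N>0$, to be specified in \S\ref{reeb}, and a function $G$ on $[0,\infty)$ with
$$
G'(s)=N\pi-s\ \text{ near }0,\qquad 0\le G'(s)<N\pi\ \text{ for }s>0,\qquad G(s)=0\ \text{ for }s\ge\tfrac12 .
$$
The time one map of $G(\rho_0)$ extends to a compactly supported symplectomorphism $\tau_0$ of $P$, the $N$-fold Dehn twist.

Remove the fibre over $o$ from $T^*L$, cut along the arc $\{p=0,\ 0<\theta<1\}$, and reglue by $\tau_0$. The result is a flat symplectic bundle over $T^*S^1\setminus\{o\}$. Its monodromy $\psi$ around $o$ is the commutator of $\tau_0$ with the lift of $\phi^{\pm1}$. Denote by $\rho_1,a_1,\tau_1$ the images of $\rho_0,a_0,\tau_0$ under this lift. After a conjugation and, if necessary, an exchange of the subscripts,
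$$
\psi=\tau_0\tau_1^{-1}.
$$
If $\phi$ is an isometry, then $\psi$ is the identity and we put the fibre over $o$ back. In general we put back the part of it lying outside a compact set, and proceed as follows.

Let $P_\psi$ be the mapping torus of $\psi$, with circle coordinate $t\in\R/\Z$. Since $\H^1_c(P)=0$, its closed $2$-form has a primitive $\Lambda$ equal to the canonical $1$-form outside a compact set. For the same reason, the trivialisation of $\det_\C TP$ given by the cotangent fibres extends over $P_\psi$ without change at infinity. Let $H:P_\psi\to\R$ be a function equal to $\rho_0+\const$ outside a compact set; it will be chosen in \S\ref{reeb}.

The strip $T^*S^1\setminus\{\theta=\frac12\}$ contains discs of arbitrarily large area around $o$. Over such a disc, with polar coordinates in which the area form is $dr\wedge dt$, our symplectic form is $d(\Lambda+r\,dt)$. For a large constant $c$, remove the region $\{r+H<c\}$ and put
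$$
Y=\{r+H=c\}.
$$
This compact hypersurface encloses the missing part of the fibre over $o$. Let $\p_t$ be the horizontal vector field on $P_\psi$ and $X_H$ the fibrewise Hamiltonian field of $H$. The value of $\Lambda+r\,dt$ on the Hamiltonian field of $r+H$ is $r+\Lambda(\p_t+X_H)$. Outside a compact part of $P_\psi$ it equals $r+\rho_0>0$. On that compact part it is positive along $Y$ because $r=c-H$ is large. So $Y$ is a concave boundary of contact type.

We have changed $T^*L$ in a compact set only. Let $L'$ be the union of the zero sections over a circle $\{p=\const<0\}$ that misses the disc. Let $U$ be a large disc bundle, for any metric, containing $L'$ and all the changes, and let $V$ be the manifold that has replaced it.

If $Y$ is empty, then $V$ has the homotopy type of an $n$-complex. Otherwise it is obtained, up to homotopy, from an $n$-complex by attaching $S^*F\times D^2$ along $S^*F\times S^1$. As $\H_{2n-4}(S^*F;\R)=\H^1(S^*F;\R)=0$, we get $\H_{2n-2}(V;\R)=0$ in both cases. This is dual to~(a).

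For (b), take a large disc $D$ in a cotangent fibre of $P$ and transport it along a long segment of the line $\theta=\frac12$. The resulting chain meets $L'$ once. Its boundary is $\delta$ plus the cycle $D+\tau_0(D)$ in a fibre with $p>0$. The projection of this cycle to $F$ is homotopic to the exponential map on a ball of radius $N\pi$, which has mod 2 degree $Nd\equiv1$. So this cycle is homologous to $F^\sharp$. Retract the chain to $V$ to obtain $\Delta$. Property~(c) is proved in the next section.
\end{proof}

\subsection{Proof of Lemma~\ref{surg}(c)}
\label{reeb}
We may assume that $\Gamma\subset U(n/2)$. Then multiplication by $e^{is}$ joins the antipodal map of $F$ to the identity, so $a_0$ and $a_1$ are isotopic to the identity through cotangent lifts. Cutting off, we obtain a compactly supported Hamiltonian isotopy of $P$ that consists of cotangent lifts on $a_0(\{\rho_1\le1\})$ and ends at a map $\chi$ equal to $a_1a_0$ there. Choose $b$ so that $\{\rho_0<b\}$ contains its support and the set $\{\rho_1\le1\}$. Note that $\chi$ and $b$ do not depend on $N$.

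Let $g$ be a function with $g'>0$, $g'=N\pi$ on $[0,b]$, and $g'=1$ near infinity. Denote by $\sigma$ the time one map of $g(\rho_0)$. The function $(g-G)(\rho_0)$ is smooth on $P$ and has time one map $\sigma\tau_0^{-1}$. Therefore we can choose $H$ so that the return map of $\p_t+X_H$ is
$$
\Psi=\chi\circ(\sigma\tau_0^{-1})\circ\psi=\chi\,\sigma\,\tau_1^{-1}.
$$
The fibre $P$ is the union of three $\Psi$-invariant regions:
\begin{itemize}
\item[i)] on $\{\rho_0\ge b\}$, the map $\Psi$ is the time one map of $g(\rho_0)$;
\item[ii)] on $\{\rho_1\ge1,\ \rho_0\le b\}$, it is $\chi a_0$;
\item[iii)] on $\{\rho_1\le1\}$, it is $a_1\tau_1^{-1}$, the time one map of $N\pi\rho_1-G(\rho_1)$.
\end{itemize}

Trivialise $\det_\C TV|_Y$ using the fibrewise trivialisation fixed above and a constant frame on the disc. A closed Reeb orbit $\gamma$ with $r>0$ corresponds to a fixed point $x$ of $\Psi^j$ for some $j\ge1$. It winds $j$ times around $o$, so that
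\begin{equation}
\label{cz}
\CZ(\gamma)=2j+\CZ(x,\Psi^j).
\end{equation}
The last index is taken with respect to the grading of $\Psi$, in the sense of~\cite{Se}, which is given at infinity by the flow of $g(\rho_0)$. Since $P\setminus F$ is connected, this grading is given on it by the three Hamiltonian isotopies defining $\chi$, $\sigma$ and $\tau_1^{-1}$.

A cotangent lift preserves the cotangent fibres and hence has a natural grading. In time $\pi$, the linearised geodesic flow makes a half turn in each of $n-2$ complex directions. So in region~(ii) the grading of $\Psi$ is a grading independent of $N$ shifted by $N(n-2)$. This region is compact and the index is a quasimorphism. Hence there is a constant $C$ independent of $N$ such that in region~(ii)
$$
\CZ(x,\Psi^j)\ge j\bigl(N(n-2)-C\bigr).
$$
Fix $N$ so that the right hand side is non-negative.

On $\{\rho_1=1\}$, the grading of $\Psi$ is the natural grading of $a_1$ shifted by $N(n-2)$. The flow of $N\pi\rho_1-G(\rho_1)$ gives the same grading there, and therefore in all of region~(iii). Thus, in regions~(i) and~(iii), the index is that of an orbit of a Hamiltonian which is a function of a Riemannian norm with positive derivative off the zero section. Along a non-constant orbit, the linearised flow is the sum of the linearised Reeb flow on the cosphere bundle and a shear in a plane. The first summand contributes the Morse index of a closed geodesic, by Viterbo's theorem~\cite[Lemma~2.1]{CM}. The second contributes at least $-1$. Near the zero section the Hamiltonian is $\rho_1^2/2+\const$, so the constant orbits have index~$0$. In all cases (\ref{cz}) gives $\CZ(\gamma)\ge2j-1\ge1$.

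Finally, an orbit in $\{r=0\}$ is a closed geodesic, and the flow rotates the disc positively. Its index is at least the Morse index plus one. \qed

\subsection{Lines in the surgered manifold}
\label{lines}
Let $M=\CP^k\times Z$, $1\le k\le n$, where $Z$ is a Liouville domain, or a point if $k=n$. Rescale so that $[\omega]$ is the hyperplane class $h$. Throughout this section, $L\subset M$ is a Lagrangian twisted Klein bottle with $[L]=0$ in $\H_n(M;\Z/2)$.

Shrink $U$ and $V$ conformally so that $U$ fits into a Weinstein neighbourhood of $L$, and put
$$
W=M\setminus\Int U,\qquad X=W\cup V,\qquad \p X=\p M\sqcup Y.
$$
By~(\ref{coh}), $h$ lifts to a class in $\H^2(M,U;\Z)=\H^2(X,V;\Z)$, which we also denote by $h$. By Lemma~\ref{surg}(a), the restriction $\H^2(X,Y;\R)\to\H^2(W;\R)$ is injective. Hence the symplectic form on $X$, together with the contact form on $Y$, represents $h$ in $\H^2(X,Y;\R)$.

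\begin{lem}
\label{classes}
With coefficients in $\Z/2$, we have $h^{k+1}=0$ in $\H^*(X,V)$, and there are classes $e,e'\in\H^n(X,\p X)$ such that
$$
ee'=\pt,\qquad he=0,\qquad h^ke'=0 .
$$
\end{lem}

\begin{proof}
The integral class $h^{k+1}\in\H^{2k+2}(M,U;\Z)$ vanishes on $M$. It therefore comes from $\H^{2k+1}(L;\Z)$, which has odd order. So it vanishes modulo~2.

Let $e$ be Poincar\'e dual to $L'$. Then $he=0$ because $L'\subset V$. By Lemma~\ref{viro}, the chain $\Delta$ can be closed up in $W$. The class $e'$ dual to the resulting cycle satisfies $ee'=\pt$. The product $h^ke'$ lies in
$$
\H^{n+2k}(X,V\cup\p M)=\H^{n+2k}(M,U\cup\p M)=\H^{n+2k}(M,\p M)
$$
and is annihilated by $h$. By the K\"unneth formula, it equals $h^ke''$ for some $e''\in\H^n(M,\p M)$. Since $[L]=0$, the class $e''$ vanishes on $U$ and lifts to $\H^n(X,V\cup\p M)$. Then $ee''=0$, and we replace $e'$ by $e'+e''$.
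\end{proof}

Perturb $Y$ so that its Reeb orbits are non-degenerate. By semicontinuity, the orbits of action at most $1$ still have $\CZ\ge1$, and no others will occur. Attach a negative cylindrical end to $Y$ and call the result $\widehat X$. Choose a compatible almost complex structure $J$ that is cylindrical on this end and generic in $W$ away from $\p W$. On a collar of $\p M$, let it be the product of the standard structure on $\CP^k$ and a structure of contact type on $Z$. By the maximum principle, a curve that enters this collar lies in a fibre $\CP^k\times\{z\}$.

We use SFT compactness~\cite{BEHWZ} and the transversality theorem~\cite{Dr}; see also~\cite[\S2]{CM}. The latter says that, for generic $J$, the simple spheres with negative punctures at orbits $\gamma_1,\dots,\gamma_s$ and relative Chern number $c_1$ form a manifold of dimension
\begin{equation}
\label{dim}
2(n-3)+2c_1-\sum_{i=1}^s\bigl(\CZ(\gamma_i)+n-3\bigr).
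\end{equation}

A generic line in $M$ misses $L$ and defines a class $A\in\H_2(X;\Z)$ with $h(A)=1$ and $c_1(A)=k+1$. Let $\mathcal M$ be the space of unparametrised $J$-spheres of class $A$ in the interior of $\widehat X$. They are all simple, so $\mathcal M$ is a manifold of dimension $2n+2k-4$ carrying a universal $S^2$-bundle $\mathcal C\to\mathcal M$. Let $\mathcal C^j$ be its $j$-th fibre power and $\mathrm{ev}:\mathcal C^j\to\widehat X^j$ the evaluation map.

Consider the limit building of a sequence in $\mathcal M$. By Stokes' formula, $h$ is positive on every non-constant component in $\widehat X$. As $h$ is integral and $h(A)=1$, there is exactly one such component. It is simple and has class $A$ in $\H_2(X,Y;\Z)$. If it has no punctures, then the sequence converges. If it has punctures, then $Y\ne\varnothing$, so that $n\ge6$. By~(\ref{dim}) and Lemma~\ref{surg}(c), it then moves in a family of dimension at most $\dim\mathcal M-(n-2)$. Thus {\it the limit set of\/ $\mathrm{ev}$ is covered by countably many manifolds of dimension at most $\dim\mathcal C^j-4$.}

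Let $a_1,\dots,a_j$ be classes in $\H^*(X,Y;\Z/2)$ of total degree $\dim\mathcal C^j$, and suppose that $a_1$ is given in $\H^*(X,\p X;\Z/2)$. By Thom's theorem, their duals are represented by maps of compact manifolds $B_i\to X\setminus Y$ with boundaries in $\p M$, where $B_1$ is closed. For generic maps, the fibre product of $\mathcal C^j$ with $B_1\times\dots\times B_j$ is finite. Denote its cardinality by
$$
\langle a_1,\dots,a_j\rangle\in\Z/2 .
$$
Generic fibre products of dimension at most $3$ miss the limit set and so are compact. In particular, for the given $J$, this number depends only on the classes $a_i$.

\begin{prop}
\label{even}
If $[L]=0$ in $\H_n(M;\Z/2)$, then $\langle\pt,h^k\rangle=0$.
\end{prop}

\begin{proof}
We use a case of the WDVV relation that needs no gluing. Take $(a_1,a_2,a_3)=(e,e',h^k)$. The fibre product $\mathcal N$ of $\mathcal C^3$ with generic representatives $B_1\times B_2\times B_3$ is a closed surface. The pull-back of $\mathcal C$ to $\mathcal N$ is a closed four-manifold fibred by spheres. It has three sections $\sigma_1,\sigma_2,\sigma_3$, which we identify with their dual classes modulo~2. These classes and the pull-back of $h$ all have degree one on the fibre. Hence $\sigma_1+\sigma_3$ and $\sigma_2+h$ are pulled back from $\H^2(\mathcal N;\Z/2)$, and their product is zero. Two sections meet where the two marked points coincide, so expanding the product gives
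$$
\langle a_1a_2,a_3\rangle+\langle a_1,a_2a_3\rangle+\langle ha_1,a_2,a_3\rangle+\langle a_1,a_2,ha_3\rangle=0 .
$$
By Lemma~\ref{classes}, the first term is $\langle\pt,h^k\rangle$ and the other three vanish.
\end{proof}

\subsection{Proof of the main result}
\label{mainproof}
Let $n$ be even and $k<n$, and suppose that $[L]=0$. Represent the class $\pt$ by a generic point in the collar of $\p M$. The spheres of class $A$ through this point are ordinary lines in one fibre $\CP^k\times\{z\}$. A cycle dual to $h^k$ meets this fibre in an odd number of points. Hence $\langle\pt,h^k\rangle=1$, contradicting Proposition~\ref{even}. This proves the second part of Theorem~\ref{A}.

If $Z$ is Stein, we replace it by a large Stein subdomain. Then $\H^n(Z;\Z/2)=0$, so every class in $\H^n(M;\Z/2)$ is divisible by $h$. By~(\ref{coh}) it vanishes on $L$. Thus $[L]=0$ automatically, and there is no Lagrangian embedding.

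Let now $n$ be odd. Then $L=K^n\#\Sigma$ for a homotopy sphere $\Sigma$, and it is enough to embed $L$ into $\R^{2n}$. This follows from known results. For $n=3,5$ we have $L=K^n$, which embeds by~\cite{Lal}. For $n\ge7$, the manifold $\Sigma$ is stably parallelisable and so has a Lagrangian immersion. By Audin's theorem~\cite{Au}, the number of its double points has the parity of the semi-characteristic of $\Sigma$, which is odd. By~\cite[Theorem~1.1]{EEMS}, there is then a Lagrangian immersion with exactly one transverse double point. For odd $n$, one of the two Polterovich surgeries~\cite{Po} at this point gives an embedding of $K^n\#\Sigma$. \qed

\begin{rem}
\label{targets}
Let $n\ge4$ be even. Subcritical Stein manifolds split off a factor $\C$ by Cieliebak's theorem~\cite[\S14.4]{CE}, so they contain no Lagrangian twisted Klein bottles. Neither does the product of $\CP^{n-1}$ with a closed surface of positive genus. Indeed, $L$ would lift to the product with a non-compact covering surface, and such a surface is exhausted by Liouville domains.
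\end{rem}

\begin{rem}
The first part of Theorem~\ref{A} fails if $\CP^{n-1}$ is replaced by the quadric $Q^{n-1}$ of oriented planes in $\R^{n+1}$. The planes containing a fixed vector form a Lagrangian sphere. The rotation by $\pi$ in a plane containing this vector acts on the sphere as $\mathrm{diag}(1,-1,\dots,-1)$. For even $n$, the Lagrangian suspension of the rotation is therefore a Klein bottle $K^n$ in $Q^{n-1}\times T^*S^1$, and hence in $Q^{n-1}\times\C$. Since $Q^1=\CP^1$, this also shows that $n=2$ has to be excluded from Theorem~\ref{A}.
\end{rem}

\subsection{Monotone embeddings. Proof of Theorem~\ref{B}}
\label{monotone}
Let $L\subset M=\CP^n$ be monotone. Since $h|_L=0$, we have $[L]=0$. So the number of lines through two generic points is even in $X$, by Proposition~\ref{even}, and odd in $M$. We shall show that the two numbers have the same parity.

Take $U$ to be the disc bundle of a metric with non-degenerate closed geodesics. For $n=4$, let it be a small perturbation of the metric covered by $S^3\times\R$, so that the contractible closed geodesics of action at most $1$ have Morse index at least~$2$. By Lemma~\ref{surg}(a), $V$ is an exact cobordism. Insert a neck of length $R\in\mathbb N$ along $\p U$ in both $M$ and $X$, which amounts to shrinking $U$ and $V$. Use the same $J$ on $W$ and on the neck in both manifolds, generic for all $R$ and for the limit.

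As $R\to\infty$, lines converge to buildings whose top components lie in $\widehat W=\CP^n\setminus L$. By monotonicity, the non-constant top components have positive Maslov indices $\mu_L$, with sum $2n+2$. By~(\ref{dim}) and~\cite[Lemma~2.1]{CM}, a simple sphere $C$ in $\widehat W$ with $s\ge1$ punctures moves in a family of dimension
\begin{equation}
\label{top}
(n-3)(2-s)+\mu_L(C)-\sum\ind(\gamma_i)\le n-3+\mu_L(C),
\end{equation}
where $\ind$ is the Morse index.

The points lying on curves with $\mu_L\le n$ form a closed subset of $\widehat W$, by compactness. By~(\ref{top}) it has measure zero. Choose an open ball $O\subset W$ disjoint from it.

Next, the simple curve underlying a punctured top component of a limit building moves in a family of dimension at most $4n-6$. This follows from~(\ref{top}) unless $n=4$ and $\mu_L=2n+2$. In that case there is only one top component. As the building has genus zero and $Y$ is empty, the asymptotic geodesics are contractible. Their Morse indices then give the required bound. The pairs of points lying on a punctured curve from a family of dimension at most $4n-6$ form a set of codimension at least two. So we can choose a generic path $(x_t,x'_t)$, $0\le t\le1$, in $O\times O$ that avoids this set and the diagonal, and satisfies
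$$
(x_1,x_1')=(x_0',x_0).
$$

Consider a limit of lines through $x_t$ and $x_t'$ that is not a closed curve in $\widehat W$. All its non-constant top components are punctured, and none of them passes through both points. The components $C\ni x_t$ and $C'\ni x_t'$ have $\mu_L\ge n+1$. Hence they are the only ones, and each has area $\frac12$. Their boundary classes in $\H_1(L;\Z)=\Z$ are opposite, and non-zero because the area is not an integer. Call the building {\it positive\/} or {\it negative\/} according to the sign of $\p C$. The components $C$ and $C'$ cannot split further. So the positive and the negative buildings form two disjoint compact sets.

Let $\mathcal P_M$ and $\mathcal P_X$ be the compact one-manifolds of lines through $x_t$ and $x_t'$, $0\le t\le1$, in the two stretched manifolds. The lines that stay in the union of $W$ and the open neck form a common open subset of them. In this subset choose a compact one-dimensional submanifold $I$ which is a neighbourhood of all its points with $t=0,1$ and of all the lines that do not go below the middle of the neck. Remove the interior of $I$ from both $\mathcal P_M$ and $\mathcal P_X$, and glue the remainders along the new end points. We get a compact one-manifold $\mathcal Q$ with boundary over $t=0,1$. The number of its boundary points over $t=0$ is congruent to the sum of our two counts, so it is odd.

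Every line in $\mathcal Q$ goes below the middle of the neck. For large $R$, it is therefore close to a positive or to a negative building, and $\mathcal Q$ splits into two compact manifolds $\mathcal Q_+$ and $\mathcal Q_-$. Let $q_\pm(t)$ be the numbers of their boundary points over $t=0,1$. Then $q_+(0)\equiv q_+(1)$ modulo~2. The lines over $t=1$ are the lines over $t=0$ with the two marked points exchanged, so $q_+(1)=q_-(0)$. Thus $q_+(0)+q_-(0)$ is even, a contradiction. \qed

\subsection{A null-homologous Klein bottle. Proof of Theorem~\ref{C}}
\label{example}
Consider the cubic $Q\subset\CP^n$ given by
$$
z_0(z_1^2+\dots+z_{n-1}^2)+z_2^3+\dots+z_n^3=\eps z_0^2z_n,
$$
with the symplectic involution $\iota:z_1\mapsto-z_1$. For $\eps\ne0$ it has no singular points on $\{z_0z_n=0\}$. By Bertini's theorem it is therefore smooth for small $\eps>0$. Put $z_0=1$, $z_n=\eps^{1/2}w_n$, and $z_j=\eps^{3/4}w_j$ for $0<j<n$. As $\eps\to0$, the equation tends to
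$$
w_1^2+\dots+w_{n-1}^2=w_n-w_n^3 .
$$
This hypersurface contains two $\iota$-invariant $(n-1)$-spheres that meet transversally at the origin and nowhere else. The first is real and lies over $0\le w_n\le1$. The second lies over $-1\le w_n\le0$ and has imaginary $w_1,\dots,w_{n-1}$. They persist as invariant spheres $S,S'\subset Q$ with $S\cdot S'$ odd. We take $S$ to be a component of the real locus, so that it is Lagrangian. Radial projection identifies $\iota|_S$ with a reflection. By the equivariant Weinstein theorem, there is a Dehn twist $\tau$ along $S$ that commutes with $\iota$.

Let $M$ be the flat symplectic $Q$-bundle over the two-torus with monodromies $\iota$ and $\tau$. Over a circle with monodromy $\iota$, the spheres $S$ and $S'$ sweep out a Lagrangian Klein bottle $K\cong K^n$ and a closed $n$-manifold $K'$. The mod 2 cycle $K'+\tau(K')$ lies in a tubular neighbourhood of $K$. By the Picard--Lefschetz formula, it meets a fibre in a cycle homologous to $S$ within that neighbourhood. So it represents $[K]$. On the other hand, parallel transport around the second circle is a homotopy from $K'$ to $\tau(K')$. Hence $[K]=0$ in $\H_n(M;\Z/2)$.

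Since $Q$ is Fano, $c_1\cdot[\omega]^{n-1}>0$ when the torus has large area. To see that $M$ is uniruled, choose an almost complex structure that makes the projection to the torus holomorphic and is the standard product near one fibre. All holomorphic spheres then lie in fibres. The lines through a generic point of the standard fibre are regular and sweep out a cone of complex dimension $n-3$ and degree $6$. So the Gromov--Witten invariant of the line class with insertions $\pt$ and $[\omega]^{n-3}$ is non-zero. \qed

\end{document}
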